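\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathrm E}
\newcommand{\Pb}{\mathrm P}
\newcommand{\di}{\mathrm d}
\newcommand{\ve}{\varepsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remk}[thm]{Remark}

\begin{document}
\title{All weak limits of one-dimensional diffusions, with necessary and sufficient conditions for convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all weak limits in $C([0,\infty))$ of regular one-dimensional diffusions, with no assumptions on their scale functions, speed measures, state spaces or boundary behavior. A limit begins as a monotone image of a time-changed Brownian motion. It may then pass, in one direction, through countably many further pieces of this kind, interlaced with deterministic motion. Every such process is a limit. We also give necessary and sufficient conditions for tightness and for convergence.

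As an application, for interior starting points, we show that the conditions on scale and speed in the reflecting and snapping-out limit theorems of Pilipenko and Vilmart are necessary up to normalization. Their conditions for an absorbing limit are not necessary, and we find the exact ones.
\end{abstract}

\noindent\textbf{Keywords:} one-dimensional diffusions; weak convergence; tightness; Krein strings; snapping-out diffusions.

\noindent\textbf{2020 Mathematics Subject Classification:} Primary: 60F17, 60J60; Secondary: 60J55, 34B20.

\section{Introduction}

A regular diffusion on an interval is determined by its scale function and speed measure, and it depends continuously on them. The class of regular diffusions, however, is not closed under weak convergence. Two examples show how a sequence can leave it.

First, take a Brownian motion with semipermeable membranes at $\pm\ve$ and $\pm2\ve$, given by
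\begin{equation}\label{eq:four}
s_\ve'(x)=\begin{cases}\ve,&|x|<\ve,\\ \ve^{-1},&\ve<|x|<2\ve,\\ 1,&|x|>2\ve,\end{cases}
\qquad m_\ve(\di x)=\frac{\di x}{s_\ve'(x)}.
\end{equation}
As $\ve\to0$, the scale function develops a jump, and the speed measure places an atom in the middle of this jump. The limit has three internal states over the origin.

Second, let $\di X_\ve=\di t+\ve\,\di B$. The limit is a uniform motion. Here $s_\ve'(x)=\exp(-2x/\ve^2)$, and no normalization of $s_\ve$ has a nondegenerate limit.

Both mechanisms may act at infinitely many places in the same sequence. We ask which processes can be obtained as limits, and exactly when a given sequence converges.

Sufficient conditions based on time changes go back to Stone \cite{Stone}. When the limit is again a regular diffusion, necessary and sufficient conditions were found by Freidlin and Wentzell \cite{FW} on open intervals, by Criens \cite{Criens} in natural scale on a fixed interval, and by Koralov and Tao \cite{KT} on graphs; see also Kim \cite{Kim}. Pilipenko and Vilmart \cite{PV}, whose paper is our starting point, give sufficient conditions for absorbing and reflecting limits with varying state spaces. They do the same for limits with one snapping-out membrane; see \cite{Lejay,LiSun} for earlier work on such membranes.

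Ogura \cite{Ogura} allowed scale and speed to converge to discontinuous monotone functions. He proved convergence of finite-dimensional distributions, with limits that need not be Markov. Discontinuous scales are studied through Dirichlet forms in \cite{Li}. In all these limit theorems one limiting scale function describes the motion on the interval or edge considered. In other directions, Lowther \cite{Lowther} proved structural properties of finite-dimensional limits under a one-sided Lipschitz condition on the drift, and Harlamov \cite{Harlamov} characterized weak convergence through first exit times.

We consider an arbitrary sequence of regular diffusions with convergent starting points and prove the following.
\begin{itemize}
\item Tightness is equivalent to two explicit conditions on scale and speed (Theorem \ref{thm:tight}).
\item The possible limits are exactly the processes of the \emph{cascades} constructed in Section \ref{sec:constr} (Theorem \ref{thm:main}). This is the main result.
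\item Convergence is characterized, in full generality, through the monotone solutions of the Sturm--Liouville equations (Theorem \ref{thm:transform}).
\item Convergence to the process of a given cascade is characterized directly by scale and speed (Theorem \ref{thm:FW}). Necessity here requires that the limit can move back and forth across its starting point, and it can fail otherwise.
\end{itemize}

The main difficulty is that a limit may involve infinitely many scale functions of incomparable sizes. To deal with it, we use mean passage time as the space coordinate. A diffusion is then described by one measure $\gamma$ and one monotone function. If $\gamma$ is allowed to be infinite on a closed set, the set of these measures is compact. Using the martingales of Az\'ema and Yor \cite{AY}, we write the diffusion as a functional of one Brownian motion which extends continuously to this compact set. Necessity rests on Krein's uniqueness theorem for strings \cite{KK,KW}.

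Section \ref{sec:constr} constructs the limit processes. Section \ref{sec:limit} states and proves the limit theorems, and Section \ref{sec:appl} applies them. Three deterministic lemmas are proved in the Appendix.

\section{Construction of the limit processes}\label{sec:constr}

Regular diffusions live on intervals of $\R$ and have infinite lifetime. As in \cite{PV}, the generator is $\frac12D_mD_s$, the Brownian local time $L_B(t,u)$ is the occupation density, and an absorbing endpoint has infinite speed mass in each of its neighborhoods. Derivatives of convex and concave functions are right derivatives unless stated otherwise.

A \emph{clocked path} is a pair $(A,W)$ of continuous functions of time such that $A(0)=0$, $A$ is nondecreasing, and $W$ is constant on every interval where $A$ is constant. It \emph{generates} the unique continuous function $X$ on the range of $A$ satisfying $X\circ A=W$.

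\subsection{Blocks}

\begin{defn}
A \emph{block} $\cB=(J,\mu,q)$ consists of an open interval $J=(\ell,r)$, a locally finite measure $\mu$ on $J$, and a continuous nondecreasing function $q:J\to\R$ that is constant on every $\mu$-null open interval. If $J=\R$, we require $\mu\ne0$. The \emph{range} of $\cB$ is the possibly empty interval $(q(\ell+),q(r-))$. The end $r$ is \emph{accessible} if $r<\infty$ and $\int^{r}(r-u)\mu(\di u)<\infty$. We put $\mu(\{u\})=\infty$ for $u\notin J$.
\end{defn}

Here and below, statements about right ends apply to left ends by reflection.

Let $B$ be a Brownian motion started in $J$. Up to its exit time $\tau$ from $J$, set
\begin{equation}\label{eq:block}
A(t)=\int_JL_B(t,u)\,\mu(\di u),\qquad W(t)=q(B(t)).
\end{equation}
This is a clocked path, because during any time interval the local time increases at all interior points of the set visited. It generates the \emph{process of the block}. By recurrence if $J=\R$, and by Feller's test otherwise, the lifetime $A(\tau-)$ is finite exactly when $B$ leaves $J$ through an accessible end; see \cite{IM,KW}. The law is unchanged if the coordinate $u$ is replaced by $cu+d$, $c>0$, and $\mu$ by $c^{-1}$ times its image. We call this an \emph{affine change}, or a \emph{dilation} if $d=0$.

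For $\lambda>0$, let $\psi_\lambda$ be the positive nondecreasing solution of $\di\psi'=2\lambda\psi\,\di\mu$ on $J$, with $\psi(\ell+)=0$ if $\ell>-\infty$. Define the nonincreasing solution $\varphi_\lambda$ symmetrically. Both are unique up to constant factors. The passage time from $u$ to $v$, measured by $A$ and taken to be infinite if $B$ leaves $J$ first, has Laplace transform
\begin{equation}\label{eq:psi}
\psi_\lambda(u)/\psi_\lambda(v)\quad(u<v),\qquad \varphi_\lambda(u)/\varphi_\lambda(v)\quad(u>v).
\end{equation}

A regular diffusion on $I$ is described by a block. Take $\mu=m\circ s^{-1}$ and $q=s^{-1}$ on $s(I)$. Beyond a reflecting endpoint, continue $\mu$ by zero and $q$ by a constant. Remove absorbing endpoints; they become the accessible ends of $J$. Then \eqref{eq:block} is the It\^o--McKean representation up to absorption.

\subsection{Ladders}

An \emph{extended measure} is a Borel measure $\gamma$ on $\R$ that is locally finite on an open set $O$ and gives infinite mass to every point outside $O$. Its atoms in $O$ and the endpoints of the components of $O$ form a countable set of \emph{exceptional} points.

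We write $\gamma_n\to\gamma$ if $\gamma_n([a,b])\to\gamma([a,b])$ in $[0,\infty]$ for all non-exceptional $a<b$. We add ``on $(0,\infty)$'' if this is required only for $a>0$. The function $(a,b)\mapsto\gamma([a,b])$ is continuous at non-exceptional pairs. By monotonicity, it therefore suffices to check almost every pair, and the endpoints may be removed or perturbed by $o(1)$.

\begin{defn}
A \emph{ladder} $(\gamma,p)$ consists of an extended measure $\gamma$ with $O\subset(0,\infty)$, and a continuous nondecreasing function $p:[0,\infty)\to\R$ that is constant on every $\gamma$-null open interval. Arguments of $p$ are called \emph{levels}.
\end{defn}

For any extended measure, $z\in\R$ and $w\geq0$, put
\begin{equation}\label{eq:zeta}
\zeta(z,w)=\min\Big\{a\le z:\int_a^z e^{\gamma((c,z])}\,\di c\le w\Big\},\qquad \kappa(z,w)=-\partial_w\zeta(z,w).
\end{equation}
By Lemma \ref{lem:zeta}, $\zeta(z,\cdot)$ is convex, $\zeta(z,0)=z$, and $0\le\kappa\le1$. Clearly,
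\begin{equation}\label{eq:gate}
\zeta(z,\cdot)\ge c\quad\text{whenever }c\le z\text{ and }c\notin O.
\end{equation}
Let $\beta$ be a Brownian motion started from $z_0\ge0$, with running maximum $S$ and hitting times $T_z$. Define
\begin{equation}\label{eq:ladder}
Z=\zeta(S,S-\beta),\qquad A(t)=Z(t)-z_0-\int_0^t\kappa(S,S-\beta)\,\di\beta,\qquad W=p(Z).
\end{equation}
On any time interval, the oscillation of $Z$ is at most that of $\beta$. If $S$ is constant there, this follows from $\kappa\le1$. Otherwise all values of $S$ on the interval are values of $\beta$ on it, and $\beta\le Z\le S$. In particular, $Z$ and $A$ are continuous. Finally, set
\begin{equation}\label{eq:Psi}
\begin{gathered}
c_j(\gamma;z)=\int_{0<z_1<\dots<z_j<z}\ \prod_{i=1}^{j-1}\big(1-e^{-\gamma((z_i,z_{i+1}])}\big)\,\di z_1\cdots\di z_j,\\
\Psi_\lambda(z)=1+\sum_{j\ge1}\lambda^jc_j(\gamma;z).
\end{gathered}
\end{equation}
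Note that $c_1=z$ and $0\le c_j\le z^j/j!$.

\begin{thm}\label{thm:ladder}
For every ladder and $z_0=0$, the pair $(A,W)$ in \eqref{eq:ladder} is a.s.\ a clocked path with $A(\infty)=\infty$. Moreover, $\E e^{-\lambda A(T_z)}=1/\Psi_\lambda(z)$.
\end{thm}

We prove this in \S\ref{sec:all}. The generated process is the \emph{process of the ladder}. It reaches level $z$ in mean time $z$, and by \eqref{eq:gate} it never goes back across a level outside $O$. If $O=\emptyset$, then $Z=A=S$, and the process is the deterministic path $p$.

Each component $(a,b)$ of $O$ defines a block. Let $V$ be an increasing concave function on $(a,b)$ with $-\di\log V'=\gamma$. Let $U$ be its inverse, continued by the constant $a$ to the left of $V(a+)$. Put
\begin{equation}\label{eq:component}
J=(-\infty,V(b-)),\qquad \mu=\tfrac12U'',\qquad q=p\circ U .
\end{equation}
Then $U(v)=a+2\int(v-u)^+\mu(\di u)$ on $J$.

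\begin{lem}\label{lem:AY}
Let $z_0\in(a,b)$. Up to time $T_b$, the pair \eqref{eq:ladder} is a continuous reparametrization of the pair \eqref{eq:block} for the block \eqref{eq:component} started from $V(z_0)$.
\end{lem}

\begin{proof}
By the Az\'ema--Yor formula (\cite{AY}, \cite[\S VI.4]{RY}),
\[
N:=V(S)-V'(S)(S-\beta)=V(z_0)+\int_0^{\cdot}V'(S)\,\di\beta .
\]
The running maximum of $N$ is $V(S)$. Thus $N$ is a reparametrized Brownian motion, run until it leaves $J$. Since $e^{\gamma((c,z])}=V'(c)/V'(z)$ in $(a,b)$, we have $\zeta(z,w)=U(V(z)-wV'(z))$. Hence $Z=U(N)$, $W=q(N)$ and $\kappa(S,S-\beta)=U'_-(N)V'(S)$. The It\^o--Tanaka formula gives $A(t)=\int L_N(t,u)\mu(\di u)$, where $L_N$ is the local time of $N$.
\end{proof}

Conversely, consider the block of a regular diffusion and a \emph{base point} $v_0\in s(I)$ with $v_0<\sup s(I)$. Put
\begin{equation}\label{eq:U}
U(v)=2\int_{[v_0,v]}(v-u)\,\mu(\di u),\qquad v_0\le v<r .
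\end{equation}
Let $V=U^{-1}$, with $V(z)=r$ for $z\ge U(r-)$. The \emph{ladder of the diffusion above $v_0$} is
\begin{equation}\label{eq:diffladder}
O=(0,U(r-)),\qquad \gamma=-\di\log V'\ \text{ on }O,\qquad p=q\circ V,
\end{equation}
where $q(r):=q(r-)$. By Lemma \ref{lem:AY}, for $z_0>0$ the pair \eqref{eq:ladder} generates the diffusion reflected upwards at $q(v_0)$ and started from $p(z_0)$. This includes absorption: after $\beta$ reaches $U(r-)$, $W$ is constant and $A$ increases with $S$.

\subsection{Cascades}

\begin{defn}
A \emph{cascade} $\cC$ consists of an initial block with $0\in J$ and a ladder for each accessible end. The ladder at $r$ satisfies $p(0)=q(r-)$, and the ladder at $\ell$ satisfies $p(0)=-q(\ell+)$.

The \emph{process of $\cC$} first runs as the process of the initial block, with $B(0)=0$. If $B$ leaves through an accessible end, it continues as an independent copy of the process of that ladder, with the sign reversed at the left end.
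\end{defn}

The \emph{blocks of $\cC$} are the initial block and the blocks \eqref{eq:component} of its ladders, reflected for the left ladder. Their ranges are disjoint. The points outside $O$ play the role of the shunts of \cite{IM}, but many of them may lie over one point of space.

\section{Limit theorems}\label{sec:limit}

Let $X_n$ be a regular diffusion on $I_n$ with scale function $s_n$ and speed measure $m_n$, started from a point $x_n$ that is not a trap. Assume that $x_n\to x_0\in\R$. We choose $s_n(x_n)=0$, so the block $\cB_n=(J_n,\mu_n,q_n)$ of $X_n$ is determined up to a dilation. Weak convergence is always in $C([0,\infty))$, and $\sigma_y$ is the first hitting time of $y$.

\subsection{Tightness}

For $y\in I_n$ with $y\ge x_n$, put
\[
H_n(y)=\int_0^{s_n(y)}\inf_{\rho>0}\Big\{\frac1\rho+2\mu_n([v-\rho,v])\Big\}\,\di v .
\]
Define $H_n(y)$ symmetrically for $y<x_n$, and let $H_n=\infty$ outside $I_n$. For $x<y$ in $I_n$, put
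\[
\Theta_n(x,y)=2\int_{(x,y)}\frac{(s_n(\xi)-s_n(x))(s_n(y)-s_n(\xi))}{s_n(y)-s_n(x)}\,m_n(\di\xi).
\]
Both quantities are invariant under dilations.

\begin{thm}\label{thm:tight}
The sequence $(X_n)$ is tight if and only if the following conditions hold.
\begin{itemize}
\item[$\mathbf T_1$.] $\lim_{R\to\infty}\liminf_{n\to\infty}H_n(\pm R)=\infty$ for both signs.
\item[$\mathbf T_2$.] For no $x<y$ is there a subsequence along which $H_n(x)$ and $H_n(y)$ are bounded and $\Theta_n(x,y)\to0$.
\end{itemize}
\end{thm}

We first explain the meaning of $H$ and $\Theta$, omitting the index $n$. The first lemma is an integrated form of Kac's estimate for strings; cf.\ \cite{KK,KW}.

\begin{lem}\label{lem:H}
We have $e^{-H(y)}\le\E e^{-\sigma_y}\le e^{-H(y)/4}$.
\end{lem}

\begin{proof}
Let $s(y)>0$, $\psi=\psi_1$ and $k=\psi'/\psi$. By \eqref{eq:psi}, $-\log\E e^{-\sigma_y}=\int_0^{s(y)}k(v)\di v$. If $v-\rho\in J$, convexity gives
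\[
\psi'(v)=\psi'(v-\rho)+2\int_{(v-\rho,v]}\psi\,\di\mu\le\psi(v)\Big(\frac1\rho+2\mu([v-\rho,v])\Big).
\]
So $k(v)$ is at most the integrand of $H$.

Now take $\rho=1/(2k(v))$. By convexity, $\psi\ge\psi(v)/2$ on $[v-\rho,v]\cap J$, so this interval lies in $J$. Hence $\psi'(v)\ge\psi(v)\mu([v-\rho,v])$, and the integrand is at most $4k(v)$.
\end{proof}

A \emph{crossing} of $[x,y]$ is a piece of path that joins the two endpoints, in either direction, and otherwise stays in $(x,y)$.

\begin{lem}\label{lem:cross}
Given the direction of the first crossing, the durations of the successive crossings of $[x,y]$ form an initial segment of a sequence of independent variables $\theta_i$ with
\[
\E\theta_i=\Theta(x,y),\qquad \E e^{-\lambda\theta_i}\le\frac1{1+\lambda\Theta(x,y)}.
\]
\end{lem}

\begin{proof}
Put $u=s(x)$ and $v=s(y)$. By Williams' decomposition \cite{Williams}, the crossings of $[u,v]$ by $B$ are independent three-dimensional Bessel first passage paths, up to translation and reflection. Let $\theta_i$ be the integral of the local time of the $i$-th one against $\mu|_{(u,v)}$. The diffusion performs these crossings until its clock becomes infinite or it is absorbed.

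Let $f$ solve $\di f'=2\lambda f\,\di\mu$ on $(u,v)$ with $f(u)=0$ and $f'(u+)=1$. For Brownian motion started from $c\in(u,v)$ and conditioned to leave at $v$, the accumulated clock has Laplace transform
\[
\frac{f(c)}{f(v)}\,\frac{v-u}{c-u}.
\]
Letting $c\downarrow u$ gives $\E e^{-\lambda\theta_i}=(v-u)/f(v)$ for an upcrossing. Iterating the integral equation for $f$ gives $f(v)/(v-u)=1+\lambda\Theta(x,y)+\cdots$, an entire series with nonnegative coefficients. Downcrossings are symmetric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tight}]
Assume $\mathbf T_1$ and $\mathbf T_2$. By Lemma \ref{lem:H},
\begin{equation}\label{eq:reach}
e^{-H_n(y)}-e^{-T}\le\Pb(\sigma_y(X_n)\le T)\le e^{T-H_n(y)/4}.
\end{equation}
Thus $\mathbf T_1$ gives compact containment.

An oscillation larger than $2\ve$ contains a crossing of some interval $[j\ve,(j+1)\ve]$. Fix $x<y$, and let $\pi_n(\delta)$ be the probability that $X_n$ completes a crossing of $[x,y]$ of duration at most $\delta$ by time $T$. It suffices to prove $\lim_{\delta\to0}\limsup_n\pi_n(\delta)=0$.

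If this fails, then $\pi_n(\delta_n)\ge\eta>0$ along a subsequence, with $\delta_n\to0$. By \eqref{eq:reach}, $H_n(x)$ and $H_n(y)$ are bounded along it. By $\mathbf T_2$, eventually $\Theta_n(x,y)\ge c>0$. Lemma \ref{lem:cross}, with $\lambda=1$ and $\lambda=1/\delta_n$, gives for every $N$
\[
\pi_n(\delta_n)\le\Pb(\theta_1+\dots+\theta_N\le T)+\sum_{i\le N}\Pb(\theta_i\le\delta_n)\le\frac{e^T}{(1+c)^N}+\frac{eN\delta_n}{c}.
\]
This is a contradiction.

Conversely, assume tightness. Then \eqref{eq:reach} gives $\mathbf T_1$. Suppose that $\mathbf T_2$ fails. Shrinking an interval decreases $\Theta_n$. After replacing $[x,y]$ by one of its halves and passing to a subsequence, we may assume by symmetry that $x_n\le x$. By \eqref{eq:reach}, a first crossing is completed by some fixed time with probability bounded away from zero. But $\E\theta_1\to0$, which contradicts tightness.
\end{proof}

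We shall also need $\Theta$ in terms of the ladder \eqref{eq:diffladder}.

\begin{lem}\label{lem:Theta}
Let $x<y$ have levels $a=U(s(x))$ and $b=U(s(y))$, and let $a<a'<b'<b$. Then
\[
\frac{2(a'-a)(b'-a')(b-b')}{(b-a)^2}\big(1-e^{-\gamma([a',b'])}\big)\le\Theta(x,y)\le(b-a)\big(1-e^{-\gamma((a,b))}\big).
\]
\end{lem}

\begin{proof}
Let $f$ be the probability density on $(a,b)$ proportional to $V'$. Since $2\mu=U''$, two integrations by parts give $\Theta=a+b-2\int_a^bzf(z)\di z$. Equivalently,
\[
\Theta=\frac2{b-a}\iint_{a<z<z'<b}(z'-z)f(z)\big(1-e^{-\gamma((z,z'])}\big)\,\di z\,\di z'.
\]
The upper bound follows at once. For the lower bound, restrict to $z<a'$ and $z'>b'$. Since $f$ is nonincreasing, $\int_a^{a'}f\ge(a'-a)/(b-a)$.
\end{proof}

\subsection{Description of all limits}\label{sec:all}

For a block $\cB=(J,\mu,q)$ with $0\in J$, we write $\cB_n\to\cB$ if
\begin{itemize}
\item[$\mathbf B$.] $q_n\to q$ pointwise on $J$, $\mu_n\to\mu$ vaguely on $J$, and $\mu_n(G)\to\infty$ for every neighborhood $G$ of a finite end of $J$.
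\end{itemize}
In particular, every compact subset of $J$ eventually lies in $J_n$.

Suppose that $\mathbf B$ holds and $r$ is accessible. Fix any base point $v_0\in[0,r)$ with $\mu(\{v_0\})=0$. Define $U$ from $\mu$ by \eqref{eq:U}, and put $z_*=U(r-)<\infty$. For large $n$, let $U_n,V_n,\gamma_n,p_n$ be given by \eqref{eq:U}--\eqref{eq:diffladder} for $X_n$ and the same base point.

We say that \emph{the characteristics of $X_n$ converge to a cascade} if $\mathbf B$ holds for its initial block and, at each accessible end with its ladder $(\gamma,p)$,
\begin{equation}\label{eq:char}
p_n(z_*+z)\to p(z)\quad(z>0),\qquad \gamma_n(z_*+\cdot)\to\gamma\quad\text{on }(0,\infty).
\end{equation}

\begin{thm}\label{thm:main}
A continuous process is a weak limit of regular diffusions with deterministic starting points if and only if it has the law of the process of a cascade. More precisely:
\begin{enumerate}
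\item[(a)] If $(X_n)$ is tight, then along a subsequence, after suitable dilations, its characteristics converge to a cascade.
\item[(b)] If the characteristics of $X_n$ converge to a cascade with process $X$, then $X_n\Rightarrow X$.
\item[(c)] Every cascade is the limit of the characteristics of a sequence of regular diffusions on open intervals.
\end{enumerate}
\end{thm}

Excluding traps as starting points loses nothing, since constant paths are processes of cascades.

The key step is the continuity of \eqref{eq:ladder} in $\gamma$.

\begin{lem}\label{lem:stable}
Let $\gamma_n,\gamma$ be extended measures such that $\gamma_n([a,b])\to\gamma([a,b])$ for all non-exceptional $a<b$ with $b>0$. Define $Z_n,A_n$ and $Z,A$ by \eqref{eq:ladder}, using the same $\beta$ started from $0$. Then $Z_n\to Z$ and $A_n\to A$ locally uniformly in probability.
\end{lem}

\begin{proof}
By Lemma \ref{lem:zeta}, $\zeta_n\to\zeta$ and $\kappa_n\to\kappa$ a.e.\ on $(0,\infty)^2$. For $t>0$, the pair $(S(t),S(t)-\beta(t))$ has a density. Hence $Z_n\to Z$ a.s.\ at all rational times. The convergence is locally uniform, since the oscillations of $Z_n$ are bounded by those of $\beta$. The stochastic integrals converge by bounded convergence and Doob's inequality.
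\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ladder}]
Let $K_n$ be the set of points at distance at least $1/n$ from $\R\setminus O$, and put
\begin{equation}\label{eq:approx}
\gamma^n=\gamma|_{K_n}+\big(n^{-1}+n^2\mathbf 1_{\R\setminus K_n}\big)\di z,\qquad V^n(z)=\int_0^ze^{-\gamma^n((0,c])}\di c .
\end{equation}
The measures $\gamma^n$ are locally finite, have full support, and converge to $\gamma$. Put $p^n(z)=p(z)+z/n$.

Consider the ladder given by $\gamma^n$ on $O=(0,\infty)$ and by $p^n$. Its block \eqref{eq:component} is that of a regular diffusion $Y_n$ with a sticky reflecting left endpoint $p(0)$. Start $Y_n$ from level $1/n$ and generate it by \eqref{eq:ladder}, using $\beta+1/n$. Lemma \ref{lem:stable}, applied after shifting levels by $1/n$, gives $(A_n,W_n)\to(A,W)$ locally uniformly in probability. In particular, $A$ is nondecreasing.

For $Y_n$, iteration of the equation for $\psi_\lambda$ gives, with indices omitted,
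\[
\psi_\lambda(v)=1+\sum_{j\ge1}\lambda^j\int_{0<v_1<\dots<v_j<v}U'(v_1)\prod_{i<j}\big(U'(v_{i+1})-U'(v_i)\big)\,\di v_1\cdots\di v_j .
\]
The substitution $z_i=U(v_i)$ turns this into the series $\Psi^n_\lambda(U(v))$ of \eqref{eq:Psi}. By \eqref{eq:psi} and dominated convergence,
\[
\E e^{-\lambda A(T_z)}=\lim_n\frac{\Psi^n_\lambda(1/n)}{\Psi^n_\lambda(z+1/n)}=\frac1{\Psi_\lambda(z)}\le\frac1{1+\lambda z}.
\]
Hence $A(\infty)=\infty$.

Next we show that $(Y_n)$ is tight. A point $y$ of level $z\ge1/n$ satisfies $\E e^{-\sigma_y(Y_n)}\le e/(1+z)$. By Lemma \ref{lem:H}, points with bounded $H_n$ have bounded levels. This gives $\mathbf T_1$. If $H_n(x)$ and $H_n(y)$ are bounded along a subsequence, where $x<y$, we may assume that their levels converge to $a$ and $b$. Then $p(a)=x<y=p(b)$, so $\gamma((a,b))>0$. The lower bound in Lemma \ref{lem:Theta} gives $\mathbf T_2$.

Finally, pass to a subsequence along which $(A_n,W_n)$ converges a.s. If, with positive probability, $W$ varied on an interval where $A$ is constant, then $Y_n$ would make oscillations of a fixed size in vanishing time. This contradicts tightness.
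\end{proof}

\begin{lem}\label{lem:end}
Assume $\mathbf B$ and let $r$ be accessible. Then $U_n\to U$ on $[v_0,r)$, $V_n(z)\to r$ for $z>z_*$, and $\gamma_n([a,b])\to\infty$ for $a<z_*<b$.
\end{lem}

\begin{proof}
Vague convergence gives the first assertion. Put $U_n=\infty$ to the right of $J_n$. Then $\mathbf B$ gives $U_n(v)\to\infty$ for $v>r$, and the second assertion follows.

For the third, we may assume that $0<a$ and that $\gamma_n([a,b])$ is finite. Then $\gamma_n([a,b])\ge\log(V_n'(a)/V_n'(b))$. Choose $v<r$ with $U(v)>a$. For large $n$, $V_n'(a)\ge1/(2\mu_n([v_0,v]))$, which is bounded away from zero. For $z_*<z<b$, concavity gives $V_n'(b)\le(V_n(b)-V_n(z))/(b-z)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(a) \emph{The initial block.} The function $\rho\mapsto\rho\mu_n([-\rho,\rho])$ is right-continuous and increases from $0$ to $\infty$. Dilate so that it first reaches or exceeds $1$ at $\rho=1$. Then
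\[
\mu_n((-1,1))\le1\le\mu_n([-1,1]).
\]
By Lemma \ref{lem:compact}, a subsequence of $(\mu_n)$ converges to an extended measure. Let $J$ be the component of its open set containing $(-1,1)$, and let $\mu$ be its restriction to $J$. The requirements of $\mathbf B$ on the measures hold, and $\mu\ne0$ if $J=\R$.

Fix $\delta>0$ with $-\delta\in J$. Taking $\rho=v+\delta$ in the definition of $H_n$ gives
\begin{equation}\label{eq:Hbound}
H_n(y)\le\int_0^{s_n(y)}\big(\delta^{-1}+2\mu_n([-\delta,v])\big)\di v,\qquad y\ge x_n .
\end{equation}
By this bound and its mirror image, $H_n(q_n(u))$ is eventually bounded for each $u\in J$. By $\mathbf T_1$, so is $q_n(u)$. Helly's theorem gives a further subsequence with $q_n\to q$ on $J$.

Suppose that $q(u)<x<y<q(v)$. For large $n$, $H_n(x)$ and $H_n(y)$ are bounded, and $\Theta_n(x,y)\le(v-u)\mu_n([u,v])$. By $\mathbf T_2$, the interval $[u,v]$ is not $\mu$-null, and it cannot shrink to a point while $x,y$ stay fixed. So $q$ is constant on $\mu$-null open intervals and is continuous. We have obtained a block satisfying $\mathbf B$.

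\emph{The ladders.} This step uses only tightness and $\mathbf B$. Let $r$ be accessible. By \eqref{eq:Hbound}, $H_n(p_n(z))\le CV_n(z)+z$ for large $n$, and the right-hand side is bounded by Lemma \ref{lem:end}. Hence, along a subsequence, $p_n\to\bar p$ pointwise on $[0,\infty)$ with $\bar p$ finite, and $\gamma_n\to\bar\gamma$.

Repeat the preceding argument, using the upper bound of Lemma \ref{lem:Theta}. It shows that $\bar p$ is continuous and is constant on $\bar\gamma$-null open intervals. Since $q_n=p_n\circ U_n$, we get $q=\bar p\circ U$ on $[v_0,r)$. Thus $\bar p(z_*)=q(r-)$. The required ladder is the part of $(\bar\gamma,\bar p)$ above $z_*$, shifted to the origin.

\medskip
(b) \emph{The motion beyond an accessible end.} Let $r$ be accessible, with ladder $(\gamma,p)$ and ladder process $Y$. By Lemma \ref{lem:end}, we can choose $z_n\downarrow z_*$ so slowly that $v_n:=V_n(z_n)\to r$. By the same lemma and \eqref{eq:char}, the measures $\gamma_n(z_n+\cdot)$ satisfy the assumption of Lemma \ref{lem:stable}.

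Moreover,
\begin{equation}\label{eq:pconv}
p_n(z_n+c_n)\to p(c)\quad\text{if }c_n\to c\ge0\text{ and }z_n+c_n\ge0 .
\end{equation}
For $c>0$ this follows from monotonicity, as does the upper bound for $c=0$. Consider the lower bound for $c=0$. If $z_*>0$, then $U(v)<z_*$ for every $v\in[v_0,r)$, so eventually $p_n(z_n+c_n)\ge q_n(v)$; let $n\to\infty$ and $v\uparrow r$. If $z_*=0$, then $\mu([v_0,r))=0$ and $p_n\ge q_n(v_0)\to q(r-)$.

Let $Y_n$ be $X_n$ reflected at $q_n(v_0)$ and started from $p_n(z_n)$. Lemmas \ref{lem:stable} and \ref{lem:clock}, together with \eqref{eq:pconv} and Theorem \ref{thm:ladder}, give $Y_n\Rightarrow Y$.

For fixed $z>0$, a Brownian motion started from $v_n$ hits $v_0$ before $V_n(z_n+z)$ with probability
\[
\frac{V_n(z_n+z)-v_n}{V_n(z_n+z)-v_0}\longrightarrow0 .
\]
Outside this event, the reflected and unreflected diffusions agree until level $z_n+z$ is reached, or forever if absorption comes first. The corresponding clock value converges to $A(T_z)$, which tends to infinity with $z$. Therefore the unreflected diffusion started from $p_n(z_n)$ also converges weakly to $Y$.

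\emph{The motion in the initial block.} Construct all block processes from the same $B$. For a compact interval $K\subset J$ containing $0$, the pairs \eqref{eq:block} converge uniformly up to the exit of $B$ from $K$. Indeed, $L_B(t,\cdot)$ is continuous and supported in $K$, and pointwise convergence of monotone functions to a continuous limit is locally uniform. By Lemma \ref{lem:clock}, the stopped processes converge a.s. Letting $K\uparrow J$ settles the event where the limit block has infinite lifetime.

Now consider the event where $B$ leaves through an accessible end, say $r$. Take $v_0<u'<u<r$. After hitting $u$, $B$ reaches $v_n$ before $u'$ with probability tending to $(u-u')/(r-u')$. Until it leaves $(u',v_n)$, the diffusion stays in $[q_n(u'),p_n(z_n)]$, whose length tends to $q(r-)-q(u')$. The mean duration of this stage is at most the mean passage time of the reflected diffusion, namely
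\[
U_n(v_n-)-U_n(u)\le z_n-U_n(u)\longrightarrow z_*-U(u).
\]
Let $n\to\infty$, then $u\uparrow r$, then $u'\uparrow r$. On the event considered, $X_n$ stopped when $B$ hits $v_n$ converges in probability to the whole path of the limit block, and its duration converges to the lifetime.

Apply the strong Markov property at the first visit of $B$ to one of the points $v_n$ chosen at the accessible ends. Together with the first step and the continuity of concatenation, this gives $X_n\Rightarrow X$.

\medskip
(c) Start with $\mu_n=\mu+n^{-1}\di u$ and $q_n(u)=q(u)+u/n$ on $J$. At an inaccessible end, change nothing. At an accessible end $r$, choose $v_n\uparrow r$, keep these data to the left of $v_n$, and put $z_n=U_n(v_n)$. Then $z_n\to z_*$.

With $V^n$ from \eqref{eq:approx}, continue $U_n$ and $q_n$ by
\[
U_n^{-1}(z_n+z)=v_n+\frac{V^n(z)}{U_n'(v_n-)+n},\qquad
q_n\big(U_n^{-1}(z_n+z)\big)=q_n(v_n)+p(z)-p(0)+\frac zn
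\]
for $z\ge0$. Set $\mu_n=U_n''/2$ from $v_n$ onwards, and let $U_n^{-1}(\infty)$ be the right end of $J_n$.

Then $U_n$ is convex, $\mu_n$ has full support in $J_n$, $q_n$ is continuous and strictly increasing, and both ends of $J_n$ are inaccessible. So $\cB_n$ describes a regular diffusion on an open interval. Since $\mu_n(\{v_n\})=n/2$, condition $\mathbf B$ holds. Finally, $\gamma_n(z_n+\cdot)=\gamma^n$ on $(0,\infty)$ and $p_n(z_n+\cdot)\to p$, which gives \eqref{eq:char}.
\end{proof}

\subsection{Necessary and sufficient conditions}

Let $\sigma_{x,y}$ be the first hitting time of $y$ after $\sigma_x$. For a continuous process, put
\[
\Phi(\lambda;x)=\E e^{-\lambda\sigma_x},\qquad \Phi(\lambda;x,y)=\E e^{-\lambda\sigma_{x,y}},\qquad h(\lambda;x,y)=\frac{\Phi(\lambda;x,y)}{\Phi(\lambda;x)} .
\]
The last quantity is defined when $x$ is \emph{reachable}, that is, when $\Phi(\lambda;x)>0$. For $X_n$, the function $\Phi_n(\lambda;x,y)$ is a product of two ratios \eqref{eq:psi}, and it vanishes if $x$ or $y$ is outside $I_n$.

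\begin{thm}\label{thm:transform}
The sequence $(X_n)$ converges weakly if and only if $\mathbf T_1$ and $\mathbf T_2$ hold and, for every $\lambda>0$, $\Phi_n(\lambda;x,y)$ converges for almost all $(x,y)\in\R^2$.
\end{thm}

This follows from Theorem \ref{thm:tight} and the next lemma, applied to subsequential limits. The lemma uses the exit time method of Harlamov \cite{Harlamov}.

\begin{lem}\label{lem:determine}
If $X_n\Rightarrow X$, then $\Phi_n(\lambda;x,y)\to\Phi(\lambda;x,y)$ for almost all $(x,y)$. Two weak limits of regular diffusions have the same law if they have the same starting point and, for each $\lambda$, the same $\Phi(\lambda;\cdot,\cdot)$ almost everywhere.
\end{lem}

\begin{proof}
A continuous path has countably many local extreme values. By Fubini's theorem, almost every point $y\ne x_0$ is a.s.\ not a local extreme value of $X$. Successive hitting times of such points are a.s.\ continuous functionals with values in $[0,\infty]$. This proves the first assertion.

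For $x$ between $x_0$ and $y$, we have $\Phi(\lambda;y)=\Phi(\lambda;x,y)$. Thus the one-point transforms are also determined. Choose a locally finite grid of mesh at most $\ve$ whose points and pairs avoid the null sets of both limits. For $X_n$, the successive distinct grid points visited and the times between them form a Markov renewal process.

Let $x$ be a reachable grid point or the starting point, with grid neighbors $a<x<b$. Let $L_n$ and $R_n$ be the Laplace transforms of the exit time from $(a,b)$, restricted to exit at $a$ and at $b$. Omitting $\lambda$,
\[
h_n(x,b)=R_n+L_nh_n(a,b),\qquad h_n(x,a)=L_n+R_nh_n(b,a).
\]
If $a$ and $b$ are reachable for $X$, then $h(a,b)h(b,a)<1$ by path continuity. The equations then determine the limits of $L_n$ and $R_n$ from $\Phi$. If $a$ is not reachable, then $L_n\le h_n(x,a)\to0$ and $R_n\to h(x,b)$. The case of $b$ is symmetric.

So $\Phi$ determines the joint law of the grid points visited by $X$ and the times of these visits. The resulting step process is uniformly within $\ve$ of $X$. Let $\ve\to0$.
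\end{proof}

The next theorem extends the Freidlin--Wentzell criterion to cascades. We keep the notation introduced before \eqref{eq:char}.

\begin{thm}\label{thm:FW}
Let $X$ be the process of a cascade with initial block $\cB$. Suppose that, after suitable dilations, $\cB_n\to\cB$ and the following conditions hold at each accessible end.
\begin{itemize}
\item[$\mathbf L_1$.] $p_n(z_*+z)\to p(z)$ for all $z>0$.
\item[$\mathbf L_2$.] $\gamma_n(z_*+[a,b])\to\gamma([a,b])$ for all non-exceptional $0<a<b$ with $p(a)<p(b)$.
\item[$\mathbf L_3$.] $c_j(\gamma_n(z_*+\cdot);z)\to c_j(\gamma;z)$ for all $j\ge2$ and $z\in\operatorname{supp}\di p$.
\end{itemize}
Then $X_n\Rightarrow X$. If $X(0)$ belongs to the range $(q(\ell+),q(r-))$ of $\cB$, these conditions are also necessary.
\end{thm}

\begin{remk}
The assumption on $X(0)$ cannot be removed from the necessity part. Reflected Brownian motion started from $0$ is generated by the block $(\R,\mathbf 1_{u>0}\di u,u^+)$. It is also generated by the block $((-\infty,1),0,0)$ followed by the ladder with $O=(0,\infty)$ and $V(z)=p(z)=\sqrt z$. The approximations of the second cascade satisfy $s_n(y)\to1$ for all $y>0$, so no dilations make them converge to the first block. Theorem \ref{thm:transform} covers all such starting points.
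\end{remk}

For the proof we determine when two cascades generate the same law. Call a point of space \emph{generic} if it is not the starting point, not a value of $q$ or of a ladder function on an interval of constancy, and not an endpoint of the range of a block or ladder. Left ladders are taken with reversed sign. Only countably many points are excluded.

A generic point $x$ has a unique preimage $u(x)$ under $q$ if it lies in the range of a block, and a unique level $z(x)$ if it lies on a ladder. Its first visit corresponds to a hitting time of $B$ or $\beta$. The strong Markov property, Theorem \ref{thm:ladder}, Lemma \ref{lem:AY} and \eqref{eq:gate} give the following rules for generic points.
\begin{enumerate}
\item[(h1)] If $x,y$ are in the range of the same block, $h(\lambda;x,y)$ is given by \eqref{eq:psi} with $u=u(x)$ and $v=u(y)$.
\item[(h2)] If $x<y$ are on the right ladder, then $h(\lambda;x,y)=\Psi_\lambda(z(x))/\Psi_\lambda(z(y))$.
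\item[(h3)] If $x$ is in the range of the initial block and $y$ is on the right ladder, then $h(\lambda;x,y)=\psi_\lambda(u(x))/\big(\psi_\lambda(r-)\Psi_\lambda(z(y))\big)$.
\item[(h4)] If $x$ is on the right ladder and $y<x$, then $h(\lambda;x,y)=0$ unless (h1) applies.
\end{enumerate}
The mirror rules hold on the left, and all other generic points are unreachable. We obtain $\Phi(\lambda;y)$ from (h1) for the initial block, or from (h3), by replacing $u(x)$ with $0$.

We use Krein's uniqueness theorem \cite{KK,KW} in this form: for $u\in J$, the function
\[
\lambda\mapsto k_\lambda=\psi_\lambda'(u+)/\psi_\lambda(u),\qquad\lambda>0,
\]
determines the length $u-\ell$ and the measure $\mu|_{(\ell,u]}$, with positions measured from $u$.

\begin{lem}\label{lem:Krein}
Two blocks with the same nonempty range, and the same functions {\rm(h1)} at generic points, differ by an affine change.
\end{lem}

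\begin{proof}
Fix a generic $x$ in the range and put $u=u(x)$. Wherever $q>q(\ell+)$, there is positive mass to the left, so $\psi_1'>0$. As $y\downarrow x$ through generic points, $u(y)\downarrow u$, and
\[
\frac{\log h(\lambda;x,y)}{\log h(1;x,y)}\longrightarrow\frac{k_\lambda}{k_1}.
\]
Make affine changes so that $u=0$ and $k_1=1$ in both blocks. By Krein's theorem, their left ends agree and their measures agree on $(\ell,0]$.

For generic $x'<x$, the value $h(1;x',x)=\psi_1(u(x'))/\psi_1(0)$ determines $u(x')$. Hence the functions $q$ also agree on $(\ell,0]$. Apply the mirror argument at one such $x'$. It identifies the blocks on $[u(x'),r)$ up to an affine change. This change fixes $u(x')$ and $u(x)$, so it is the identity.
\end{proof}

\begin{lem}\label{lem:unique}
Two cascades $\cC,\cC'$ generate the same law if
\begin{enumerate}
\item[(i)] their initial blocks differ by a dilation;
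\item[(ii)] at each accessible end, $p=p'$, $\gamma([a,b])=\gamma'([a,b])$ for almost all $(a,b)$ with $p(a)<p(b)$, and $c_j(\gamma;\cdot)=c_j(\gamma';\cdot)$ on $\operatorname{supp}\di p$ for all $j$.
\end{enumerate}
The converse holds if the starting point lies in the range of the initial block of $\cC$.
\end{lem}

\begin{proof}
Call a component of $O$ \emph{visible} if $p$ is not constant on it. The union of the visible components is the union of the intervals $(a,b)$ with $p(a)<p(b)$ and $\gamma([a,b])<\infty$. Omitting a null set of pairs does not change this union. On a visible component, the values $\gamma([a,b])$ for these pairs determine the distribution function of $\gamma$ up to a constant. Thus, given $p=p'$, the second requirement in (ii) says exactly that the visible components, and the measures on them, agree.

Under (i) and (ii), the rules (h1)--(h4) give the same $\Phi$ for both cascades. Their processes are limits of regular diffusions by Theorem \ref{thm:main}. So the laws agree by Lemma \ref{lem:determine}.

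Conversely, suppose that the laws agree. Two distinct reachable generic points lie in the range of the same block exactly when $h(1;x,y)h(1;y,x)>0$. Hence the cascades have the same nonempty block ranges. By Lemma \ref{lem:Krein}, the corresponding blocks differ by affine changes.

Only an initial block can have the starting point in its range, so the initial blocks correspond to each other. For a generic $y$ in that range to the right of the starting point, $\Phi(1;y)=\psi_1(0)/\psi_1(u(y))$. Since $\psi_1$ is strictly increasing near $0$, the affine change fixes $0$. This is (i).

At an accessible right end, $\Phi(\lambda;y)$ now determines which generic points lie on the ladder, and it determines $\Psi_\lambda(z(y))$ for them. The coefficient of $\lambda$ is $z(y)$, so $p=p'$. The other coefficients agree at these levels, and by continuity on $\operatorname{supp}\di p$.

Finally, consider a visible component $(a,b)$. Its block determines $U-a$, up to an affine change of the argument, by the formula after \eqref{eq:component}. The identity $U(u(y))=z(y)$ determines $a$. Hence $b$ and $\gamma|_{(a,b)}=-\di\log(U^{-1})'$ are determined too. This proves (ii).
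\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:FW}]
\emph{Sufficiency.} By Lemma \ref{lem:compact}, every subsequence has a further one along which, at each accessible end, $\gamma_n(z_*+\cdot)\to\gamma'$ on $(0,\infty)$. Give $\gamma'$ infinite mass at all $z\le0$. By $\mathbf L_2$, $\gamma'$ charges every open interval on which $p$ is not constant. So $(\gamma',p)$ is a ladder.

Theorem \ref{thm:main}(b) gives convergence to the process of the resulting cascade. By $\mathbf L_2$, $\mathbf L_3$ and dominated convergence in \eqref{eq:Psi}, Lemma \ref{lem:unique} applies. This process therefore has the law of $X$.

\emph{Necessity.} Let $X_n\Rightarrow X$. Fix a generic $y>X(0)$ in the range of $\cB$. For large $n$ we have $y\in I_n$ and $y>x_n$. Dilate so that $s_n(y)=u(y)$.

By Theorem \ref{thm:main}, every subsequence has a further one whose characteristics converge, after possibly different dilations, to a cascade generating $X$. By Lemma \ref{lem:unique}(i), we may take its initial block to be $\cB$. In that normalization $s_n(y)\to u(y)$, so the ratio of the two dilations tends to $1$. It follows that $\cB_n\to\cB$ along the whole sequence.

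By the second step in the proof of Theorem \ref{thm:main}(a), every subsequence now has a further one satisfying \eqref{eq:char} for some ladders. The resulting cascade generates $X$. Lemma \ref{lem:unique}(ii) gives $\mathbf L_1$--$\mathbf L_3$ along this subsequence; in $\mathbf L_2$ we pass from almost all pairs to all non-exceptional pairs by monotonicity. The limits do not depend on the subsequence, which completes the proof.
\end{proof}

\section{Applications}\label{sec:appl}

\subsection{Reflected, skew, sticky and snapping-out limits}

When the initial block has no accessible end, Theorem \ref{thm:FW} takes a simple form.

\begin{corl}\label{cor:block}
Let $X$ be the process of a block $\cB$ without accessible ends, with $B(0)=0$ and $X(0)$ in the range of $\cB$. Then $X_n\Rightarrow X$ if and only if $\cB_n\to\cB$ after suitable dilations.
\end{corl}

In the rest of this section we allow arbitrary additive constants in the scale functions.

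Let $X$ be a regular diffusion on $[0,\infty)$ with characteristics $s_0,m_0$, reflecting at $0$ and started from $x_0>0$. The corollary says that $X_n\Rightarrow X$ exactly when, in some affine normalization,
\[
s_n\to s_0\ \text{on }(0,\infty),\qquad s_n\to-\infty\ \text{on }(-\infty,0),\qquad m_n\circ s_n^{-1}\to m_0\circ s_0^{-1}.
\]
Here $s_n=-\infty$ to the left of $I_n$, and the last convergence is vague on $(-\infty,s_0(\infty))$. These are the sufficient conditions on scale and speed in \cite[\S3.3]{PV}.

By the representation in \cite[\S3.4]{PV}, a snapping-out diffusion with scales $s_\pm$ and speed measures $m_\pm$ is the process of a block. Its measure is $\mu=m_-\circ s_-^{-1}+m_+\circ s_+^{-1}$, and $q$ vanishes on the gap $[s_-(0),s_+(0)]$. For $x_0\ne0$, condition $\mathbf B$ means that $s_n\to s_\pm$ on the two open half-lines and $m_n\circ s_n^{-1}\to\mu$ vaguely on $J$. So these conditions from \cite[\S3.4]{PV} are also necessary, up to normalization. The corollary applies equally to blocks with countably many gaps, even when the corresponding membranes are dense in space.

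\subsection{Absorbing limits}

\begin{corl}
Let $X$ be a regular diffusion on $[0,\infty)$, absorbed at $0$ and started from $x_0>0$, with characteristics $s_0,m_0$ and $s_0(0)=0$. Then $X_n\Rightarrow X$ if and only if, in some affine normalization,
\begin{enumerate}
\item[(1)] $s_n\to s_0$ pointwise and $m_n\to m_0$ vaguely on $(0,\infty)$;
\item[(2)] $m_n\circ s_n^{-1}([-\delta,\delta])\to\infty$ for every $\delta>0$;
\item[(3)] for every $\ve>0$,
\[
\int_{(-\ve,x_0]}\big(s_n(y)-s_n(-\ve)\big)\,m_n(\di y)\to\infty,
\]
where the integral is read as $\infty$ if $-\ve\notin I_n$.
\end{enumerate}
\end{corl}

\begin{proof}
The cascade consists of the block of $X$ and a left ladder with $p\equiv0$. Conditions $\mathbf L_2$ and $\mathbf L_3$ are empty, and $\mathbf B$ is (1)--(2). Given $\mathbf B$, condition $\mathbf L_1$ says that the level of $-\ve$ tends to infinity. This level is the integral in (3), with the upper limit moved to the base point. Under (1), divergence does not depend on the choice of a positive upper limit.
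\end{proof}

In place of (3), the theorem in \cite[\S3.2]{PV} assumes that $s_n(x)$ has a strictly negative limit at negative interior points of the limiting interval. This is not necessary. Let $X_n$ be a Brownian motion on $(0,\infty)$, and let $\di X_n=-n^{-1}\di t+n^{-1}\di B$ on $(-\infty,0)$. For $x<0$,
\[
s_n(x)=\frac{e^{2nx}-1}{2n}\to0,\qquad m_n(\di x)=n^2e^{-2nx}\di x .
\]
Conditions (1) and (2) hold, and the integral in (3) is asymptotic to $n\ve/2$. The limit is absorbed Brownian motion.

\subsection{Interfaces with internal states}

For the four membranes \eqref{eq:four}, the blocks converge to
\[
J=\R,\qquad \mu=\mathbf 1_{|u|>1}\di u+\nu,\qquad q(u)=\operatorname{sign}(u)(|u|-1)^+,
\]
with $\nu=2\delta_0$. Any finite measure $\nu$ on $[-1,1]$ gives a block, and hence a limit of regular diffusions. The choice $\nu=0$ gives a snapping-out Brownian motion, and atoms at $\pm1$ make its two sides sticky. By Lemma \ref{lem:Krein}, different measures $\nu$ give different laws. So the interfaces of the kind considered by Ogura \cite{Ogura} form an infinite-dimensional family, and Corollary \ref{cor:block} identifies all sequences converging to each of them.

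\subsection{One-way interfaces with delay}

Take the initial block $((-\infty,1),\di u,u)$. Attach a ladder with $p(z)=1+|[0,z]\setminus[1,4]|$, where $|\cdot|$ is Lebesgue measure, with $O\subset(1,4)$ and $\gamma=0$ on $O$. The process is a Brownian motion until it hits $1$. It then moves to the right at unit speed, apart from a single stop at $2$.

By \eqref{eq:Psi}, the duration of the stop has Laplace transform
\[
e^{-\lambda(3-|O|)}\prod_i\frac1{1+\lambda|O_i|},
\]
where $O_i$ are the components of $O$. For $O=\emptyset$ the stop lasts exactly three units of time. For $O=(1,4)$ it is exponential with mean three. Conditions $\mathbf L_1$ and $\mathbf L_2$ do not distinguish these limits, so $\mathbf L_3$ cannot be dropped.

On the other hand, $O=(1,2)\cup(2,4)$ and $O=(1,3)\cup(3,4)$ give the same law. So the full convergence \eqref{eq:char} is not necessary, and it cannot replace $\mathbf L_2$ and $\mathbf L_3$ in Theorem \ref{thm:FW}.

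\section{Appendix}

\begin{lem}\label{lem:clock}
Let clocked paths $(A_n,W_n)$ converge to a clocked path $(A,W)$ uniformly on $[0,T]$. Then the generated functions satisfy $X_n(\cdot\wedge A_n(T))\to X(\cdot\wedge A(T))$ uniformly.
\end{lem}

\begin{proof}
The function $\bar X=X(\cdot\wedge A(T))$ is uniformly continuous. Every point of $[0,A_n(T)]$ has the form $A_n(t)$, and
\[
|X_n(A_n(t))-\bar X(A_n(t))|\le|W_n(t)-W(t)|+|\bar X(A(t))-\bar X(A_n(t))|\to0
\]
uniformly in $t\le T$. After time $A_n(T)$, the oscillation of $\bar X$ tends to zero.
\end{proof}

\begin{lem}\label{lem:compact}
Every sequence of extended measures has a convergent subsequence.
\end{lem}

\begin{proof}
Pass to a subsequence along which $\gamma_n(G)$ converges in $[0,\infty]$ for every open interval $G$ with rational endpoints. Let $O$ be the union of the intervals with finite limit. By Helly's theorem, a further subsequence converges vaguely on $O$ to a locally finite measure $\gamma$. Give all other points infinite mass.

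Let $a<b$ be non-exceptional. If $[a,b]\subset O$, vague convergence gives $\gamma_n([a,b])\to\gamma([a,b])$. Otherwise $(a,b)$ contains a point outside $O$, and $\gamma_n([a,b])\to\infty$.
\end{proof}

\begin{lem}\label{lem:zeta}
The function $\zeta(z,\cdot)$ in \eqref{eq:zeta} is nonincreasing, convex and $1$-Lipschitz, and $\zeta(z,0)=z$. Suppose that $\gamma_n((c,z])\to\gamma((c,z])$ for almost all $c<z$. Then $\zeta_n(z,w)\to\zeta(z,w)$ for all $w$, and $\kappa_n(z,w)\to\kappa(z,w)$ for all but countably many $w$.
\end{lem}

\begin{proof}
The function $F(a)=\int_a^ze^{\gamma((c,z])}\di c$ is convex and lower semicontinuous on $(-\infty,z]$. It vanishes at $z$ and has slope at most $-1$ where it is finite. This gives the first assertion.

If $a<\zeta(z,w)$, then $F(a)>w$, and Fatou's lemma gives $F_n(a)>w$ for large $n$. If $\zeta(z,w)<a\le z$, then $F(a)<w$, and $\gamma((c,z])$ is finite for all $c$ slightly smaller than $a$. Bounded convergence gives $F_n(a)<w$ for large $n$. Hence $\zeta_n(z,w)\to\zeta(z,w)$. Finally, derivatives of convergent convex functions converge wherever the limit is differentiable.
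\end{proof}

\end{document}
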